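\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ha}{\mathcal{H}_1}
\newcommand{\Alt}{\mathrm{Alt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Second-Order Optimal Anomaly Detection\\ via Sequential Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The search for abnormal processes among $K$ processes is studied when at most $M$ of them can be probed per time slot and each abnormal process accrues cost until it is declared. Existing policies attain the minimal expected cost up to a factor $1+o(1)$, and for $M>1$ only under equal costs. Let $L$ be the logarithm of the reciprocal false-alarm level. For $M=1$ and known distributions, we determine the minimal cost up to a bounded additive error, including an explicit exploration term of order $\log L$. A closed-form index policy with no tuning parameter attains it. The result extends to finite families of unknown distributions in the absence of ties. For $M>1$ and arbitrary costs, we show that the known index rule is not asymptotically optimal, give a policy that is, and find the exact coefficient of $\log L$ for generic instances.
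\end{abstract}

\begin{IEEEkeywords}
Anomaly detection, sequential hypothesis testing, second-order optimality, index policy, scheduling.
\end{IEEEkeywords}

\section{Introduction}

Suppose that an operator is responsible for $K$ processes, some of which may be abnormal. An abnormal process $k$ costs $c_k$ in every time slot until its state is declared. The operator can observe at most $M$ processes per slot, the observations are noisy, and each declaration must meet prescribed error levels. The goal is to make the expected accumulated cost small.

Cohen and Zhao \cite{CZ} proposed the closed-loop index policy CL-$\pi cN$ for this problem. They proved that the ratio of its cost to the minimal cost $C^*$ tends to one as the error levels vanish, provided that $M=1$ or that all costs are equal. They left the case of $M>1$ with unequal costs open. The cost $C^*$ has order $L=\log(1/\alpha)$, where $\alpha$ is the smallest false-alarm level, and its leading term $\bar V$ equals that of a scheduler who is told which processes to test. A statement about ratios therefore does not reveal what it costs to find the abnormal processes, or whether a policy explores by the right amount. This paper answers these questions.

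\subsection{Main Results}

For $M=1$ and known observation models, Theorem~\ref{th1} gives $C^*$ in closed form up to $O(1)$, and shows that a new index policy has cost $C^*+O(1)$. The result is uniform over error levels that may vanish at very different rates, and it covers ties and near-ties between priorities. The improvement is not only in the analysis: CL-$\pi cN$ exceeds $C^*$ by $\Omega(\log L)$ for every fixed value of its design parameter (Corollary~\ref{cor}).

For $M=1$ and parameters that are unknown but lie in finite sets, as in the analysis of \cite{CZ}, Theorem~\ref{th2} gives $C^*=\bar V+\bar\Lambda\log L+O(1)$ with an explicit $\bar\Lambda$, in the absence of ties. An extension of the same index again has a bounded gap.

Theorem~\ref{th3} treats every $M$ and arbitrary costs. It gives a policy whose gap is always $O(\sqrt L)$. For generic instances it identifies the coefficient of $\log L$ in $C^*$ through a linear program, and gives a policy that attains this coefficient. Section~\ref{sec:ex} shows that CL-$\pi cN$ is not even first-order optimal for $M=2$, which settles the question left open in \cite{CZ}.

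We assume finite second moments of the log-likelihood ratios, which \cite{CZ} does not require. We do not determine the exact second term for the non-generic instances of Theorems~\ref{th2} and~\ref{th3}.

\subsection{Related Work}

Sequential testing and the sequential design of experiments go back to Wald \cite{Wald} and Chernoff \cite{Chernoff}. The present cost criterion was studied in \cite{CZS} without switching during a test, and in \cite{CZ} with free switching. Gurevich, Cohen and Zhao \cite{GCZ} extended asymptotic optimality to polynomial costs with a single probe, and studied approximation ratios and regret under computational constraints. The closest recent work is by Xing and Fellouris \cite{XF}. With a single probe, they minimize to first order the expected times of all successive signal declarations. Their policy sets a stream aside when its log-likelihood ratio drops below a tunable negative level. Our index has a similar effect, and our lower bound identifies the correct level for the cost criterion. First-order results for the total duration of a search with several probes appear in \cite{TF,TFM}.

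Bounded additive gaps were established by Lorden \cite{Lorden67} for sequential tests without sampling control, and recently by Liu and Song \cite{LS} for multiple testing when all streams are observed up to a common stopping time. No exploration cost arises in these settings. To our knowledge, neither a bounded gap nor the second-order term was known for the problem considered here.

We borrow several ideas from bandit theory. The balance between exploration and rare costly mistakes is that of Lai and Robbins \cite{LR}. A linear program with information constraints, attained by estimating, allocating and verifying, is used by Graves and Lai \cite{GL}. In our program the evidence is also subject to deadlines, and its price changes as processes are declared. Charging an unpromising process only for the time until it is abandoned is the principle behind the Gittins index \cite{Gittins}. Learning while scheduling has been studied under different feedback models in \cite{LV,Merlis}.

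\section{System Model and Problem Formulation}

We describe known and unknown models together. Process $k$ has a parameter $\theta_k$ in a finite set $\Theta_k$, which is partitioned into nonempty sets $\Theta_k^{(0)}$ (normal) and $\Theta_k^{(1)}$ (abnormal). The model is \emph{known} if both are singletons. The configuration $\theta=(\theta_1,\dots,\theta_K)$ has a prior $\pi$ that is positive on $\prod_k\Theta_k$. Independent states, as in \cite{CZ}, are a special case. A bar denotes an average over $\pi$, and $\Ha=\Ha(\theta)$ is the set of abnormal processes.

Given $\theta$, the processes produce independent i.i.d.\ sequences $y_{k,1},y_{k,2},\dots$ with densities $f_k(\cdot|\theta_k)$. The $m$th probe of process $k$ reveals $y_{k,m}$. For $u,v\in\Theta_k$ let
\[
S_k^{u,v}[m]=\sum_{l=1}^m\log\frac{f_k(y_{k,l}|u)}{f_k(y_{k,l}|v)} .
\]
The distributions of a process are distinct and mutually absolutely continuous, and $S_k^{u,v}[1]$ has a finite second moment under each of them. We write $D_k(u\|v)$ for their Kullback--Leibler divergences.

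In each slot a strategy probes at most $M$ distinct undeclared processes, chosen from the past and possibly at random. It declares $\delta_k\in\{0,1\}$ for process $k$ at an almost surely finite stopping time $\tau_k$. Let $N_k(n)$ count the observations of process $k$ up to time $n$, and let $N_k=N_k(\tau_k)$. A strategy is \emph{feasible} if $\PP(\delta_k=1\mid k\notin\Ha)\le\alpha_k$ and $\PP(\delta_k=0\mid k\in\Ha)\le\beta_k$ for all $k$. With costs $c_k>0$, define
\[
C=\sum_{k\in\Ha}c_k\tau_k,\qquad C^*=\inf_{\text{feasible}}\E(C).
\]

Put $b_k=\log(1/\alpha_k)$, $L=\max_kb_k$ and $P_e^{max}=\max_k\max(\alpha_k,\beta_k)$. We let $P_e^{max}\to0$ under one of three increasingly strong conditions.
\begin{itemize}
\item[(A1)] $LP_e^{max}\le1$.
\item[(A2)] All $\log(1/\alpha_k)$ and $\log(1/\beta_k)$ lie between two fixed positive multiples of $L$. This is the regime of \cite{CZ}.
\item[(A3)] (A2) holds, and $(b_1,\dots,b_K)$ is proportional to a fixed vector $\kappa\in(0,\infty)^K$.
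\end{itemize}
Implied constants may depend on the model and on these fixed quantities, but not on the error levels.

For $u\in\Theta_k^{(1)}$ define
\begin{equation}\label{eq:p}
I_k(u)=\min_{v\in\Theta_k^{(0)}}D_k(u\|v),\qquad p_k(u)=\frac{b_k}{I_k(u)},\qquad \rho_k(u)=\frac{p_k(u)}{c_k}.
\end{equation}
For an abnormal process we omit the argument when it is $\theta_k$. Regard each $k\in\Ha$ as a job of length $p_k$ and weight $c_k$. Let $V(\theta)$ be the minimal weighted sum of completion times of these jobs on $M$ identical machines, with preemption allowed and no job on two machines at once. For $M=1$ it is attained by serving the jobs in increasing order of $\rho_k$ \cite{Smith,McN}.

\section{Anomaly Detection Under Known Observation Models}

In this section $M=1$ and $\Theta_k^{(i)}=\{i\}$. We write $S_k=S_k^{1,0}$, $I_k=D_k(1\|0)$, $J_k=D_k(0\|1)$, $p_k=b_k/I_k$ and $\rho_k=p_k/c_k$ for every $k$. The processes are labeled so that $\rho_1\le\dots\le\rho_K$.

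\subsection{The Odds-Index Policy}

The odds-index (OI) policy declares process $k$ abnormal when $S_k>b_k$ and normal when $S_k<\log\beta_k$. At time $n+1$ it probes an undeclared process with the largest index
\begin{equation}\label{eq:index}
\gamma_k(n)=\frac{c_k}{p_k+\exp(-S_k[N_k(n)])}.
\end{equation}
There is no forced exploration.

To compare with \cite{CZ}, let $\varpi=(1+e^{-S_k})^{-1}$ be the belief under even prior odds. Then $\gamma_k=\varpi c_k/(\varpi p_k+(1-\varpi)\cdot1)$. The index of CL-$\pi cN$ has the same form, with the length of a complete test of a normal process in place of the final $1$. That charge is too high, because a normal process is set aside after a few unfavorable observations.

\subsection{Performance Analysis}

Define
\[
\Phi(\theta)=V(\theta)+\sum_{j\in\Ha}\ \sum_{i<j,\ i\notin\Ha}\frac{c_j}{J_i}\log(1+\rho_j-\rho_i).
\]

\begin{theorem}\label{th1}
The OI policy is feasible. Under (A1), both $C^*$ and the expected cost of OI equal $\bar\Phi+O(1)$. In particular, if the processes are abnormal independently with probabilities $\pi_k$, then
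\[
C^*=\sum_{j=1}^K\pi_jc_j\Big[p_j+\sum_{i<j}\Big(\pi_ip_i+(1-\pi_i)\frac{\log(1+\rho_j-\rho_i)}{J_i}\Big)\Big]+O(1).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app1}.
\end{IEEEproof}

Thus, before an abnormal process $j$ is completed, each normal process $i$ of higher priority must be driven to a log-likelihood ratio of about $-\log(1+\rho_j-\rho_i)$. Normal processes of lower priority should receive only $O(1)$ observations. CL-$\pi cN$ instead probes all undeclared processes cyclically at the times $\lceil\zeta^\ell\rceil$, $\ell\ge1$. In all comparisons we run it with the same thresholds as OI.

\begin{corollary}\label{cor}
Under (A2), for $K\ge2$ and every fixed $\zeta>1$, the expected cost of CL-$\pi cN$ is at least $C^*+\Omega(\log L)$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app1}.
\end{IEEEproof}

\subsection{Implementation}

One index changes per slot, so a heap implements OI in $O(\log K)$ operations per slot. The policy does not use $\pi$. It therefore has a bounded gap for every positive prior at once.

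\section{Anomaly Detection Under Unknown Observation Models}

We keep $M=1$ and allow arbitrary finite sets $\Theta_k$.

\subsection{The Odds-Index Policy}

Process $k$ is declared abnormal or normal, respectively, as soon as
\begin{equation}\label{eq:test}
\max_{u\in\Theta_k^{(1)}}\min_{v\in\Theta_k^{(0)}}S_k^{u,v}>\log\frac{|\Theta_k^{(1)}|}{\alpha_k}
\quad\text{or}\quad
\max_{v\in\Theta_k^{(0)}}\min_{u\in\Theta_k^{(1)}}S_k^{v,u}>\log\frac{|\Theta_k^{(0)}|}{\beta_k}.
\end{equation}
Every policy in this paper uses this test. Let $R_k^u[m]=\sum_{v\ne u}\exp(S_k^{v,u}[m])$ be the odds against $u$, where $v$ ranges over $\Theta_k$. The index becomes
\[
\gamma_k(n)=\max_{u\in\Theta_k^{(1)}}\frac{c_k}{p_k(u)+R_k^u[N_k(n)]}.
\]
For a known model this is \eqref{eq:index}.

\subsection{Performance Analysis}

Set $\rho_k(v)=\infty$ for normal $v$, and let $\mathcal P(\theta)=\{(i,j):\rho_j(\theta_j)<\rho_i(\theta_i)\}$ be the set of pairs in which $i$ should wait for $j$. For such a pair, define
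\begin{equation}\label{eq:J}
\mathcal B_{ij}=\{u\in\Theta_i^{(1)}:\rho_i(u)<\rho_j(\theta_j)\},\qquad
J_{ij}=\min_{u\in\mathcal B_{ij}}D_i(\theta_i\|u),
\end{equation}
with $1/J_{ij}=0$ if $\mathcal B_{ij}$ is empty. Let $\Lambda(\theta)=\sum_{(i,j)\in\mathcal P(\theta)}c_j/J_{ij}$.

\begin{theorem}\label{th2}
Assume (A3). Suppose that $\rho_i(u)\ne\rho_j(v)$ for all $i\ne j$ and all abnormal $u,v$, and that the minima in \eqref{eq:p} and \eqref{eq:J} over nonempty sets have unique minimizers. Then OI is feasible, and both $C^*$ and the expected cost of OI equal
\[
\bar V+\bar\Lambda\log L+O(1).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app2}.
\end{IEEEproof}

\subsection{Implementation}

It suffices to store one log-likelihood for each parameter value. A slot in which process $k$ is probed takes $O(|\Theta_k|^2+\log K)$ operations.

\section{Extension to Multi-Process Probing}

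Now let $1\le M\le K$. A \emph{plan} splits the jobs into $M$ ordered lists, each served without interruption by one machine. By McNaughton's theorem \cite{McN}, preemption does not lower the minimal weighted sum of completion times on identical machines, so some plan attains $V(\theta)$. Fix one for each $\theta$. For $k\in\Ha$ let $w_k$ be the total weight of $k$ and its successors on its list, and put $w_k=0$ otherwise. Then $V(\theta)=\sum_{k\in\Ha}w_kp_k$.

Let $\varrho<1$ be the largest value of $\int\sqrt{f_k(\cdot|u)f_k(\cdot|v)}$ over $k$ and $u\ne v$. Put $m_1=\lceil\log L/\log(1/\varrho)\rceil$. Let $\tilde\theta_k$ be the maximum-likelihood estimate from the first $m_1$ observations of process $k$, or from all of them if it is declared earlier.

The \emph{screen-and-schedule} (SS) policy first brings every undeclared process to $m_1$ observations. It then assigns one probe to each list of the plan for $\tilde\theta$, and each probe observes the first undeclared process on its list. When all lists are exhausted, the remaining processes are tested in any order.

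Screening everything at the start is wasteful, since a probe becomes cheaper to borrow as its list shortens. We quantify this for the following instances.

\begin{definition}
Under (A3), the pair $(c,\kappa)$ is \emph{regular} if, for each $\theta$, all optimal preemptive schedules have the same vector of completion times, and its entries are distinct.
\end{definition}

Almost every $(c,\kappa)$ is regular (Lemma~\ref{lem:reg}). Fix a regular instance and a configuration $\theta$ with $K_1$ abnormal processes. Its plan completes jobs $k_1,\dots,k_{K_1}$ at times $t_1<\dots<t_{K_1}$, which are fixed multiples of $L$. Put $t_0=0$. Let $A_e$ be the set of jobs in service during $(t_{e-1},t_e)$, with $A_e=\emptyset$ for $e>K_1$. Let $Q_e$ be the set of all processes outside $A_1\cup\dots\cup A_e$.

An optimal plan leaves no machine idle while a job waits. Hence $|A_e|=M$ exactly when $e\le r:=(K_1-M+1)^+$, and $Q_e$ contains only normal processes for $e>r$. For $e\le r$ let
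\[
\lambda_e=\min_{k\in A_e}w_k ,
\]
the cost of borrowing the cheapest probe for one slot. Let $\Alt_e(\theta)$ be the set of $\theta'$ that agree with $\theta$ outside $Q_e$ and satisfy $A_d(\theta')=A_d$ for $d<e$ and $A_e(\theta')\ne A_e$. Define $\Lambda_M(\theta)$ as the value of
\begin{equation}\label{eq:LP}
\begin{aligned}
\min_{x\ge0}\quad&\sum_{e\le r}\sum_{k\in Q_e}(\lambda_e-w_k)\,x_{k,e}\\
\text{s.t.}\quad&\sum_{k\in Q_e}D_k(\theta_k\|\theta_k')\sum_{d\le e}x_{k,d}\ge1
\qquad\text{for all } e\le r,\ \theta'\in\Alt_e(\theta).
\end{aligned}
\end{equation}
The program does not depend on $L$. It is feasible, and its cost coefficients are positive by Lemma~\ref{lem:reg}. Fix an optimal $x$ and set
\[
z_{k,e}=\big\lceil(\log L+(\log L)^{2/3})\,x_{k,e}\big\rceil,\qquad
Y_e(\theta,\theta')=\sum_{k\in Q_e}S_k^{\theta_k,\theta_k'}[z_{k,1}+\dots+z_{k,e}].
\]

The \emph{deferred-screening} (DS) policy operates as follows.
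\begin{enumerate}
\item Take $m_0=\lceil\sqrt{\log L}\rceil$ observations of each process and compute the maximum-likelihood estimate $\hat\theta$. Start serving the lists of its plan. All plan quantities below refer to $\hat\theta$. Stage $1$ begins now, and for $e\le r$ stage $e+1$ begins when $k_e$ is declared.
\item At the start of stage $e\le r$, a probe whose current process attains $\lambda_e$ interrupts it, takes $z_{k,e}$ observations of each $k\in Q_e$, and resumes. Once these are taken and every process in $A_e$ has $m_1$ observations, check that $\tilde\theta_k=\hat\theta_k$ for all $k\in A_e$ and that $Y_e(\hat\theta,\theta')\ge\log L$ for all $\theta'\in\Alt_e(\hat\theta)$.
\item At the start of stage $r+1$, a probe with an exhausted list brings each process in $Q_{r+1}$ to $m_1$ observations. Once $\tilde\theta$ is available, check that $\tilde\theta=\hat\theta$. Then finish the lists, and afterwards the remaining processes.
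\item Switch permanently to SS, keeping all data, if a check fails, if a declaration occurs during the initial sampling or before the check of the current stage, or if a process other than $k_e$ is declared in a stage $e\le r$.
\end{enumerate}

\begin{theorem}\label{th3}
Let $1\le M\le K$, and let the costs be arbitrary. The policies SS and DS are feasible.
\begin{itemize}
\item[(a)] Under (A2), both $C^*$ and the expected cost of SS equal $\bar V+O(\sqrt L)$.
\end{itemize}
Suppose further that (A3) holds and that the minimizers in \eqref{eq:p} are unique, which is automatic for known models.
\begin{itemize}
\item[(b)] For every $c$ and every $\kappa$ outside a finite union of hyperplanes, both $C^*$ and the expected cost of SS equal $\bar V+O(\log L)$.
\item[(c)] If $(c,\kappa)$ is regular, then both $C^*$ and the expected cost of DS equal
\[
\bar V+\bar\Lambda_M\log L+O\big((\log L)^{2/3}\big).
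\]
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app3}.
\end{IEEEproof}

Equal costs with $2\le M<K$ are not regular, and are covered by (a) and (b). Computing an optimal plan is NP-hard for $M\ge2$ \cite{BCS}, so SS and DS are intended for moderate $K$.

\section{Numerical Examples}\label{sec:ex}

The examples are computed analytically. They use known models with $\alpha_k=\beta_k=e^{-L}$.

First, let $K=2$, $M=1$, and let the states be independent with $\pi_k=1/2$. Observations are $N(0,1)$ when normal and $N(1,1)$ when abnormal. Theorem~\ref{th1} gives $C^*=\frac72L+\frac12\log L+O(1)$ for $c=(2,1)$, and $C^*=\frac52L+O(1)$ for $c=(1,1)$. The exploration term disappears when the order of testing does not matter.

Second, we show that CL-$\pi cN$ is not asymptotically optimal for $M>1$. The cause is the known suboptimality of ratio rules on parallel machines \cite{KK}. Let $K=3$, $M=2$, $c=(3,3,4)$ and $(I_1,I_2,I_3)=(1,1,\frac12)$, and let all processes be abnormal. The lists $(1,2)$ and $(3)$ give $V=17L$. Outside its round-robin instants, CL-$\pi cN$ probes the two largest indices. As $L\to\infty$ and the beliefs approach one, these indices multiplied by $L$ approach $(3,3,2)$. Fix the observation sequences. By the strong law and the round robin, there is almost surely a time, independent of large $L$, after which process $3$ has the smallest index until the first declaration. It therefore receives only $O(\log L)$ observations before that declaration. The test lengths divided by $L$ tend to $(1,1,2)$, so $\liminf C/L\ge3+3+4\cdot3=18$. By Fatou's lemma, and by \eqref{eq:sqrt} for the other configurations, the expected cost exceeds $C^*$ by $\Omega(L)$.

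Finally, the remainder in the expansion of $C^*$ in Theorem~\ref{th3}(a) cannot be improved in general. Take three identical processes with unit costs and $M=2$. If all are abnormal, then $V=4p_1$. Modify SS for this estimate so that process $3$ follows whichever of processes $1,2$ ends first. Let $T_k$ be the first $m$ with $S_k[m]>b_k$. The proof of (a) bounds the expected cost by $\E(T_1+T_2+T_3+\min(T_1,T_2))+O(\log L)$. This equals $4p_1-\frac12\E|T_1-T_2|+O(\log L)$. By the central limit theorem for first-passage times, $(T_1-T_2)/\sqrt L$ has a nondegenerate normal limit. The other configurations cost at most $V(\theta)+O(\log L)$, so $C^*\le\bar V-\Omega(\sqrt L)$.

\section{Conclusion}

The cost of finding the abnormal processes, beyond the cost of testing them, was characterized. With a single probe, a closed-form index attains the minimal cost within a constant. With several probes and unequal costs, the $\pi cN$ rule can fail to first order, and generically the optimal exploration is described by a linear program. The exact second term for non-generic instances and the extension to continuous parameter sets remain open.

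\section{Appendix}

After three preliminary lemmas, each proof first bounds the cost of an arbitrary feasible strategy from below and then shows that the proposed policy meets the bound. In the lower bounds we may assume $\E(C)<\infty$, so that $\E_\theta\tau_j<\infty$ for $j\in\Ha(\theta)$. Since $\pi$ is positive, a feasible strategy has error probabilities $O(\alpha_k)$ and $O(\beta_k)$ under every $\theta$.

\subsection{Preliminaries}

We use Ville's inequality: a nonnegative martingale started at $a$ has supremum at least $z$ with probability at most $a/z$. We also use Wald's identity in the form $\E_\theta S_k^{\theta_k,v}[N_k(\sigma)]=D_k(\theta_k\|v)\E_\theta N_k(\sigma)$ for integrable stopping times $\sigma$.

\begin{lemma}\label{lem:walk}
Let $(W^1,\dots,W^d)$ be a random walk from $0$ with square-integrable increments and drifts $0<\mu_1\le\dots\le\mu_d$. For $x\ge0$ let $T=\inf\{m:\min_aW^a_m>x\}$. Then $\E T\le x/\mu_1+O(1+\sqrt x)$, and the remainder is $O(1)$ if $d=1$ or $\mu_1<\mu_2$. If $d=1$, then also $\E T\ge x/\mu_1$, $\E(W^1_T-x)=O(1)$ and $\E(T-x/\mu_1)^2=O(1+x)$.
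\end{lemma}
\begin{IEEEproof}
Let $d=1$ and drop the index. Lorden's inequality \cite{Lorden70} states that $\E(W_T-x)\le\E(W_1^2)/\mu$. With Wald's identity this gives both bounds on $\E T$. Next, $\mu T-x=(\mu T-W_T)+(W_T-x)$. The first term has second moment $\mathrm{Var}(W_1)\E T$. The square of the second is at most the sum of the first $T$ squared increments, which has mean $\E(W_1^2)\E T$.

For general $d$ we use the following fact \cite{Janson}: for a walk with positive drift and finite variance, the last time at which it is nonpositive has finite mean. Let $T^a$ be the first passage time of $W^a$ above $x$, and let $\xi^a$ be this last time for the walk $W^a_{T^a+m}-W^a_{T^a}$. Then
\[
T\le1+\max_a(T^a+\xi^a)\le1+x/\mu_1+\sum_a\big(|T^a-x/\mu_a|+\xi^a\big).
\]
If $\mu_1<\mu_2$, let $\tilde\xi^a$ be the last time at which $W^a-W^1\le0$. Then $T\le1+T^1+\xi^1+\sum_{a\ge2}\tilde\xi^a$. Taking expectations completes the proof.
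\end{IEEEproof}

Let $\nu_k$ be the number of observations that test \eqref{eq:test} uses. It depends only on the sequence of process $k$. Ville's inequality and a union bound show that the test meets both error constraints under every $\theta$. By Lemma~\ref{lem:walk}, $\nu_k$ is integrable, and
\begin{equation}\label{eq:nu}
\E_\theta\nu_k\le p_k+O(\sqrt L)\qquad(k\in\Ha),
\end{equation}
with remainder $O(1)$ if the minimizer in \eqref{eq:p} is unique. Our policies probe at least one process per slot until all are declared. Hence $\tau_j\le\sum_k\nu_k$, and they are all feasible.

For $k\in\Ha(\theta)$, fix a minimizer $v$ in \eqref{eq:p} for $u=\theta_k$. Write $S_k=S_k^{\theta_k,v}$ and
\[
T_k=\inf\{m:S_k[m]>b_k\},\qquad X_k=\min(N_k,T_k).
\]
The next lemma says that no feasible strategy stops much before $T_k$.

\begin{lemma}\label{lem:size}
Assume (A1). Uniformly over feasible strategies with finite expected cost, for $j,k\in\Ha(\theta)$ and fixed $\epsilon>0$,
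\begin{gather}
\E_\theta(T_k-X_k)=O(1),\qquad \PP_\theta(|X_k-p_k|>\epsilon L)=O(1/L),\label{eq:X}\\
\E_\theta N_k(\tau_j)\ge p_k\PP_\theta(\tau_k\le\tau_j)-O(1).\label{eq:work}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Obtain $\theta'$ from $\theta$ by replacing $\theta_k$ with $v$. The likelihood ratio of $\theta$ to $\theta'$ at time $\tau_k$ is $\exp(S_k[N_k])$. Therefore
\[
\PP_\theta(\delta_k=1,\ S_k[N_k]\le b_k-x)\le e^{b_k-x}\PP_{\theta'}(\delta_k=1)=O(e^{-x}).
\]
By Ville's inequality, $\chi=-\inf_{m\ge0}S_k[m]$ has mean at most one. The deficit $\Delta=(b_k-S_k[N_k])^+$ is at most $b_k+\chi$, and $b_k\PP_\theta(\delta_k=0)=O(1)$ by (A1). Hence $\E_\theta\Delta=O(1)$.

Given the history at $\tau_k$, the unread observations of process $k$ are i.i.d.\ with their original law. On $\{T_k>N_k\}$, Lemma~\ref{lem:walk} thus bounds the conditional mean of $T_k-N_k$ by $\Delta/I_k+O(1)$. This proves the first claim. The second follows from Markov's inequality for $T_k-X_k$ and for $(T_k-p_k)^2$. Finally,
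\[
S_k[N_k(\tau_j)]\ge b_k\mathbf 1\{\tau_k\le\tau_j\}-\Delta-\chi,
\]
and Wald's identity gives \eqref{eq:work}.
\end{IEEEproof}

\begin{lemma}\label{lem:com}
Let $\sigma$ be a stopping time that is almost surely finite under $\theta$ and $\theta'$, let $G$ be determined by the history at $\sigma$, and let $y>0$. Then
\[
\sum_kD_k(\theta_k\|\theta_k')\E_\theta N_k(\sigma)\ge\PP_\theta(G)\log y-y\PP_{\theta'}(G)-\log2 .
\]
\end{lemma}
\begin{IEEEproof}
By \cite[Lemma 1]{KCG}, with the observations of a slot read one after another, the left side is at least the divergence between Bernoulli laws with means $a=\PP_\theta(G)$ and $a'=\PP_{\theta'}(G)$. This is at least $a\log(1/a')-\log2$, and $\log(1/a')\ge\log y-ya'$.
\end{IEEEproof}

For $M=1$ we have $\tau_j\ge\sum_iN_i(\tau_j)$, so
\begin{equation}\label{eq:pairs}
C\ge\sum_{j\in\Ha}\sum_{i=1}^Kc_jN_i(\tau_j),
\end{equation}
with equality under OI.

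\subsection{Proof of Theorem~\ref{th1}}\label{app1}

Put $g_{ij}=(\rho_j-\rho_i)^+$. For abnormal $i<j$ let $q_{ij}(\theta)=\PP_\theta(\tau_j\le\tau_i)$. We will use the identities
\begin{equation}\label{eq:swap}
c_jp_i(1-q_{ij})+c_ip_jq_{ij}=c_jp_i+c_ic_jg_{ij}q_{ij},\qquad V(\theta)=\sum_{i,j\in\Ha,\ i\le j}c_jp_i .
\end{equation}

\begin{lemma}\label{lem:low1}
Under (A1), every feasible strategy satisfies
\[
\E(C)\ge\bar\Phi+\sum_\theta\pi(\theta)\sum_{j\in\Ha}\ \sum_{i>j,\ i\notin\Ha}c_j\E_\theta N_i(\tau_j)-O(1).
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:work}, \eqref{eq:pairs} and \eqref{eq:swap},
\begin{equation}\label{eq:low1}
\E_\theta C\ge V(\theta)+\sum_{i,j\in\Ha,\ i<j}c_ic_jg_{ij}q_{ij}(\theta)+\sum_{j\in\Ha,\ i\notin\Ha}c_j\E_\theta N_i(\tau_j)-O(1).
\end{equation}
Take $i<j$ with $i$ normal and $j$ abnormal under $\theta$. Obtain $\theta'$ by making $i$ abnormal. Let $G$ be the complement of $\{\tau_i<\tau_j,\ \delta_i=1\}$. Then $\PP_\theta(G)=1-O(\alpha_i)$ and $\PP_{\theta'}(G)\le q_{ij}(\theta')+O(\beta_i)$. Apply Lemma~\ref{lem:com} with $\sigma=\tau_j$ and $y=\epsilon(1+g_{ij})$, where $\epsilon=\min_\theta\pi(\theta)\cdot\min_kc_kJ_k$. Since $g_{ij}=O(L)$, (A1) gives
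\[
J_i\E_\theta N_i(\tau_j)\ge\log(1+g_{ij})-\epsilon g_{ij}q_{ij}(\theta')-O(1).
\]
Insert this in \eqref{eq:low1} and average over $\theta$. Each triple $(\theta',i,j)$ arises from exactly one $\theta$. The total coefficient of $g_{ij}q_{ij}(\theta')$ is $\pi(\theta')c_ic_j-\pi(\theta)c_j\epsilon/J_i\ge0$, so these terms can be dropped.
\end{IEEEproof}

\begin{lemma}\label{lem:up1}
Under OI, $\E_\theta C\le\Phi(\theta)+O(1)$ for every $\theta$.
\end{lemma}
\begin{IEEEproof}
We bound the terms of \eqref{eq:pairs}. The term $i=j$ has mean at most $c_jp_j+O(1)$ by \eqref{eq:nu}. For abnormal $k$ let $Z_k=\sup_{m\ge0}e^{-S_k[m]}\ge1$. Then $\PP_\theta(Z_k\ge z)\le1/z$, and $1/\gamma_k\le\rho_k+Z_k/c_k$ at all times.

\emph{Two abnormal processes.} Consider a maximal run of consecutive probes of a process $k$ that leaves it undeclared. The other indices do not change during the run. The index of $k$ is maximal at the start, and is at most another index at the end. Hence $S_k$ is no larger at the end of the run than at its start. By induction over runs, every undeclared process has $S_k\le0$ while another process is being probed.

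For distinct abnormal $k,l$, process $l$ is probed at time $\tau_l$, and $S_k[\nu_k]\le S_k[T_k]$. It follows that
\[
S_k[N_k(\tau_l)]\le b_k\mathbf 1\{\tau_k<\tau_l\}+(S_k[T_k]-b_k).
\]
Wald's identity and Lemma~\ref{lem:walk} give $\E_\theta N_k(\tau_l)\le p_k\PP_\theta(\tau_k<\tau_l)+O(1)$. Applying this in both directions and using \eqref{eq:swap}, an abnormal pair $i<j$ contributes at most $c_jp_i+c_ic_jg_{ij}q_{ij}+O(1)$. If $\tau_j\le\tau_i$, then $j$ was probed while $i$ was undeclared, so $\rho_j\le\rho_i+Z_i/c_i$. Thus $c_ig_{ij}q_{ij}\le1$, and the contribution is at most $c_jp_i+O(1)$.

\emph{A normal process $i$ and an abnormal process $j$.} Suppose that $i$ has $m$ observations and is probed before $\tau_j$. Then $\rho_i+e^{-S_i[m]}/c_i\le\rho_j+Z_j/c_j$. Hence, for a constant $a\ge0$,
\[
-S_i[m]\le\log(1+g_{ij})+\log Z_j+a .
\]
So $N_i(\tau_j)$ is at most the first passage time of $-S_i$ above this level. The walk $-S_i$ has drift $J_i$ and is independent of $Z_j$, and $\E_\theta\log Z_j\le1$. Lemma~\ref{lem:walk} gives $\E_\theta N_i(\tau_j)\le\log(1+g_{ij})/J_i+O(1)$. Since $g_{ij}=0$ for $i>j$, summing the three kinds of terms proves the lemma.
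\end{IEEEproof}

Lemmas~\ref{lem:low1} and~\ref{lem:up1} prove Theorem~\ref{th1}.

For Corollary~\ref{cor}, take $\Ha=\{1\}$. Under (A2) and for small $\epsilon>0$, the strong law gives $\nu_1,\nu_2>\epsilon L$ with probability tending to one. On this event, CL-$\pi cN$ gives process $2$ at least one of every $K$ consecutive round-robin instants up to time $\epsilon L<\tau_1$. Thus $\E_\theta N_2(\tau_1)=\Omega(\log L)$, and Lemma~\ref{lem:low1} and Theorem~\ref{th1} give the claim.

\subsection{Proof of Theorem~\ref{th2}}\label{app2}

By assumption there is $\eta_0>0$ such that $|\rho_i(u)-\rho_j(v)|\ge\eta_0L$ for $i\ne j$ and abnormal $u,v$.

\begin{lemma}
Every feasible strategy satisfies $\E(C)\ge\bar V+\bar\Lambda\log L-O(1)$.
\end{lemma}
\begin{IEEEproof}
Choose $\epsilon>0$ with $2\epsilon L\le p_k(u)$ and $4\epsilon\le c_k\eta_0$ for all $k$ and abnormal $u$. Put $h=\lfloor\epsilon L\rfloor$. For $(i,j)\in\mathcal P(\theta)$ let $n_{ij}=\E_\theta\min(N_i(\tau_j),h)$. If $i$ is abnormal, \eqref{eq:X} and \eqref{eq:work} give
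\begin{align*}
\E_\theta N_i(\tau_j)&\ge n_{ij}+(p_i-2\epsilon L)\PP_\theta(\tau_i\le\tau_j)-O(1),\\
\E_\theta N_j(\tau_i)&\ge p_j\big(1-\PP_\theta(\tau_i\le\tau_j)\big)-O(1).
\end{align*}
Moreover $c_j(p_i-2\epsilon L)-c_ip_j\ge c_ic_j\eta_0L/2$. By \eqref{eq:pairs}, for some $\eta>0$,
\begin{equation}\label{eq:low2}
\E_\theta C\ge V(\theta)+\sum_{(i,j)\in\mathcal P(\theta)}c_jn_{ij}+\eta L\sum_{(i,j)\in\mathcal P(\theta),\ i\in\Ha}\PP_\theta(\tau_i\le\tau_j)-O(1).
\end{equation}

Fix $(i,j)\in\mathcal P(\theta)$ with $\mathcal B_{ij}\ne\emptyset$. Obtain $\theta'$ by replacing $\theta_i$ with the minimizer in \eqref{eq:J}. Then $(j,i)\in\mathcal P(\theta')$, so $q'=\PP_{\theta'}(\tau_j\le\tau_i)$ appears in \eqref{eq:low2} for $\theta'$. Let $\sigma$ be the earlier of $\tau_j$ and the first time that $N_i(\cdot)=h$, and let $G=\{N_i(\sigma)<h\}$. Then $\E_\theta N_i(\sigma)=n_{ij}$ and $\PP_\theta(G)\ge1-n_{ij}/h$. By \eqref{eq:X},
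\[
\PP_{\theta'}(G)\le q'+\PP_{\theta'}(N_i<h)\le q'+O(1/L).
\]
For any fixed $\epsilon'>0$ we obtain
\[
J_{ij}n_{ij}\ge\log L-\epsilon'Lq'-O(1).
\]
This is trivial if $J_{ij}n_{ij}\ge\log L$. Otherwise $\PP_\theta(G)=1-O(\log L/L)$, and it follows from Lemma~\ref{lem:com} with $y=\epsilon'L$. Insert these bounds in \eqref{eq:low2} and average. There are finitely many triples $(\theta,i,j)$ and $\pi$ is positive. For small $\epsilon'$, the last sum in \eqref{eq:low2} therefore absorbs all the terms $\epsilon'Lq'$.
\end{IEEEproof}

\begin{lemma}
Under OI, $\E_\theta C\le V(\theta)+\Lambda(\theta)\log L+O(1)$ for every $\theta$.
\end{lemma}
\begin{IEEEproof}
In \eqref{eq:pairs}, the terms with $(i,j)\notin\mathcal P(\theta)$ have $i$ abnormal and $\rho_i\le\rho_j$. Since $N_i(\tau_j)\le\nu_i$, their total mean is at most $V(\theta)+O(1)$ by \eqref{eq:nu}.

Now let $(i,j)\in\mathcal P(\theta)$ and $Z_j=\sup_mR_j^{\theta_j}[m]\ge1$. This variable is independent of the sequence of process $i$, and $\PP_\theta(Z_j\ge z)\le|\Theta_j|/z$. If $i$ has $m$ observations and is probed before $\tau_j$, then some $u\in\Theta_i^{(1)}$ satisfies
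\begin{equation}\label{eq:probe}
\rho_i(u)+R_i^u[m]/c_i\le\rho_j+Z_j/c_j .
\end{equation}
Note that $\log R_i^u\ge S_i^{\theta_i,u}$ whenever $u\ne\theta_i$.

On $\{Z_j<c_j\eta_0L\}$, inequality \eqref{eq:probe} forces $u\in\mathcal B_{ij}$. Hence $N_i(\tau_j)=0$ if $\mathcal B_{ij}$ is empty. Otherwise $N_i(\tau_j)$ is at most the first passage time of $\min_{u\in\mathcal B_{ij}}S_i^{\theta_i,u}$ above $\log L+O(1)$. By Lemma~\ref{lem:walk}, this has mean at most $(\log L)/J_{ij}+O(1)$.

The event $\{Z_j\ge c_j\eta_0L\}$ has probability $O(1/L)$. If $i$ is abnormal, it contributes at most $O(1/L)\E_\theta\nu_i=O(1)$. If $i$ is normal, then on this event \eqref{eq:probe} gives $\min_{u\in\Theta_i^{(1)}}S_i^{\theta_i,u}[m]\le\log Z_j+O(1)$. By Lemma~\ref{lem:walk}, the contribution is $O(1+\E_\theta\log Z_j)=O(1)$.
\end{IEEEproof}

The two lemmas prove Theorem~\ref{th2}.

\subsection{Proof of Theorem~\ref{th3}}\label{app3}

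We first prove (a) and (b), and then refine both bounds to obtain (c).

\emph{Lower bounds in (a) and (b).} Let $V_\theta(x)$ be the optimal value of the scheduling problem for $\Ha(\theta)$ with job lengths $x$. By McNaughton's theorem it is the minimum of finitely many linear functions, and hence Lipschitz. Every realization of a strategy is a preemptive schedule that gives job $k$ at least $X_k$ units by time $\tau_k$. Thus $C\ge V_\theta(X)$. Lemmas~\ref{lem:walk} and~\ref{lem:size} give $\E_\theta|X_k-p_k|=O(\sqrt L)$, so
\begin{equation}\label{eq:sqrt}
\E_\theta C\ge V(\theta)-O(\sqrt L).
\end{equation}

For fixed $\epsilon>0$ let $F_\theta=\{|X_k-p_k|\le\epsilon L\text{ for all }k\in\Ha\}$. Then $\PP_\theta(F_\theta^c)=O(1/L)$. By the Cauchy--Schwarz inequality,
\[
\E_\theta[X_k;F_\theta^c]\le p_k\PP_\theta(F_\theta^c)+\big(\E_\theta(T_k-p_k)^2\,\PP_\theta(F_\theta^c)\big)^{1/2}=O(1).
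\]
Since $\E_\theta X_k\ge p_k-O(1)$, we get
\begin{equation}\label{eq:F}
\E_\theta\Big[\sum_{k\in\Ha}w_kX_k;F_\theta\Big]\ge V(\theta)-O(1).
\end{equation}
Under (A3), for $\kappa$ outside finitely many hyperplanes, the distinct linear functions defining $V_\theta$ take distinct values at $p/L$, for every $\theta$. For small $\epsilon$ we then have $V_\theta(X)=\sum w_kX_k$ on $F_\theta$, so $\E_\theta C\ge V(\theta)-O(1)$.

\emph{Upper bounds in (a) and (b).} For $v\ne\theta_k$, Markov's inequality gives
\begin{equation}\label{eq:bhat}
\PP_\theta(S_k^{\theta_k,v}[m]\le x)\le e^{x/2}\varrho^m .
\end{equation}
Under (A2) the thresholds in \eqref{eq:test} are $O(L)$. Hence $\E_\theta(\nu_k-aL)^+=O(1)$ for all $k$ and a large constant $a$. Since $\tau_j\le\sum_k\nu_k$, under SS and DS every event $B$ satisfies
\begin{equation}\label{eq:bad}
\E_\theta[C;B]\le O(L)\PP_\theta(B)+O(1).
\end{equation}
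For small fixed $\epsilon>0$, let $\mathcal N$ be the event that
\begin{itemize}
\item[(i)] $\nu_k\ge\epsilon L$ for all $k$, and $|\nu_k-p_k|\le\epsilon L$ for $k\in\Ha$;
\item[(ii)] $\tilde\theta=\theta$.
\end{itemize}
Then $\PP_\theta(\mathcal N^c)=O(1/L)$. Indeed, $\nu_k\ge\epsilon L$ is controlled by Kolmogorov's maximal inequality, since the thresholds are $\Omega(L)$. The bound $\nu_k\le p_k+\epsilon L$ is controlled by Chebyshev's inequality for $S_k^{\theta_k,v}[\lfloor p_k+\epsilon L\rfloor]$, $v\in\Theta_k^{(0)}$. The bound $\nu_k\ge p_k-\epsilon L$ is controlled by \eqref{eq:X}, and (ii) by \eqref{eq:bhat} with $x=0$.

Call a slot \emph{good} if the processes probed in it are exactly the first undeclared processes on the lists for the true $\theta$. Every good slot up to $\tau_j$ serves $j$ or a predecessor of $j$. So if all but $O(\log L)$ slots are good until the last process in $\Ha$ is declared, then
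\begin{equation}\label{eq:good}
C\le\sum_{k\in\Ha}w_k\nu_k+O(\log L).
\end{equation}
This is the case for SS on $\mathcal N$. Together with \eqref{eq:nu} and \eqref{eq:bad}, it proves (a) and (b).

We turn to (c).

\begin{lemma}\label{lem:reg}
Lebesgue-almost every $(c,\kappa)$ is regular. In a regular instance, $\lambda_e>w_k$ for all $e\le r$ and $k\in Q_e$.
\end{lemma}
\begin{IEEEproof}
For fixed job lengths, $V(\theta)$ is concave in $c$, and every optimal vector of completion times is a supergradient. This vector is therefore unique for almost every $c$. Its entries are sums of lengths over distinct sets of jobs, so they are distinct for $\kappa$ outside finitely many hyperplanes.

The inequality is clear for normal $k$. For abnormal $k\in Q_e$, move a small amount $s>0$ of its service to time $t_{e-1}$ on the machine whose job attains $\lambda_e$. That job and its successors are delayed by $s$, while $k$ and its successors are advanced by $s$. The cost changes by $s(\lambda_e-w_k)$. The completion time of the interrupted job changes, so by uniqueness the cost strictly increases.
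\end{IEEEproof}

We will use the following observation, which holds by induction on $d$. If two configurations have the same sets $A_1,\dots,A_d$ and the same parameters on them, then they have the same $k_1,\dots,k_d$ and $t_1,\dots,t_d$.

Fix $\epsilon_1>0$ such that $t_e-t_{e-1}\ge6\epsilon_1L$ for all $\theta$ and $e$. Let
\[
U_\theta=\{|\tau_{k_e}-t_e|\le\epsilon_1L\text{ for all }e\le K_1\}.
\]
On $U_\theta$ the abnormal processes are declared in the planned order. There we put $n_{k,e}=N_k(\tau_{k_e})-N_k(\tau_{k_{e-1}})$, with $\tau_{k_0}=0$. The next lemma shows that every departure from the plan is paid for.

\begin{lemma}\label{lem:dual}
There are $\eta>0$ and $\epsilon\in(0,\epsilon_1]$ such that every strategy satisfies $C\ge\sum_{k\in\Ha}w_kX_k+\Gamma_\theta$ on $F_\theta$, where
\[
\Gamma_\theta=\sum_{e\le r}\sum_{k\in Q_e}(\lambda_e-w_k)n_{k,e}\ \text{ on }U_\theta,\qquad \Gamma_\theta=\eta L\ \text{ on }U_\theta^c .
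\]
\end{lemma}
\begin{IEEEproof}
On $U_\theta$ let $\ell_e=\tau_{k_e}-\tau_{k_{e-1}}$. Since $\sum_{k\in A_e}w_k=\sum_{d\ge e}c_{k_d}$, we have $C=\sum_e\ell_e\sum_{k\in A_e}w_k$. Also $n_{k,e}\le\ell_e$ and $\sum_kn_{k,e}\le M\ell_e$. For $e\le r$ this gives
\[
\ell_e\sum_{k\in A_e}w_k=\sum_{k\in A_e}(w_k-\lambda_e)\ell_e+\lambda_eM\ell_e
\ge\sum_{k\in A_e}w_kn_{k,e}+\lambda_e\sum_{k\in Q_e}n_{k,e}.
\]
For $e>r$ the left side is at least $\sum_{k\in A_e}w_kn_{k,e}$. For abnormal $k$, the sample size $N_k$ is the sum of $n_{k,e}$ over those $e$ with $k\in A_e\cup Q_e$, and $k\in Q_e$ implies $e\le r$. Summing over $e$ yields $C\ge\sum w_kN_k+\Gamma_\theta$, and $N_k\ge X_k$.

For $U_\theta^c$, let $\mathcal C$ be the set of deadline vectors that a preemptive schedule can meet with the fixed lengths $p/L$. Given amounts of service fit in an interval of length $\ell$ if and only if each is at most $\ell$ and their sum is at most $M\ell$ \cite{McN}. So $\mathcal C$ is a finite union of polyhedra, one for each order of the deadlines, and it is closed. The weighted sum has compact sublevel sets on $\mathcal C$ and, by regularity, a unique minimizer. Hence there is $\eta>0$ such that it is at least $V(\theta)/L+2\eta$ at all points of $\mathcal C$ whose sup-distance from the minimizer is at least $\epsilon_1/2$.

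On $F_\theta$ we have $|X_k-p_k|\le\epsilon'p_k$, where $\epsilon'=O(\epsilon)$. Thus $(\tau_k)_{k\in\Ha}/((1-\epsilon')L)\in\mathcal C$. On $U_\theta^c$ and for small $\epsilon$, this point is at distance at least $\epsilon_1/2$ from the minimizer. So $C\ge(1-\epsilon')(V(\theta)+2\eta L)$, whereas $\sum w_kX_k\le(1+\epsilon')V(\theta)$. Taking $\epsilon$ small completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:low3}
In a regular instance, every feasible strategy satisfies
\[
\E(C)\ge\bar V+\bar\Lambda_M(\log L-\log\log L)-O(1).
\]
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:dual} and \eqref{eq:F},
\begin{equation}\label{eq:Gamma}
\E_\theta C\ge V(\theta)+\E_\theta[\Gamma_\theta;F_\theta]-O(1),
\end{equation}
where $\Gamma_\theta\ge0$. We may assume $\E(C)\le\bar V+\bar\Lambda_M\log L$. Then $\E_\theta[\Gamma_\theta;F_\theta]=O(\log L)$ for every $\theta$. In particular, $\PP_\theta((F_\theta\cap U_\theta)^c)=O(\log L/L)$.

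For $e\le r$ and a deterministic time $s\le t_e-\epsilon_1L$, we have $\sum_{k\in Q_e}N_k(s)=O(\Gamma_\theta)$. On $U_\theta$ this follows from $s\le\tau_{k_e}$ and Lemma~\ref{lem:reg}. On $U_\theta^c$ the left side is at most $Ms=O(L)$. By Markov's inequality, for $0<y\le O(L)$,
\begin{equation}\label{eq:few}
\PP_\theta\Big(\sum_{k\in Q_e}N_k(s)\ge y\Big)=O\Big(\frac{\log L}{y}\Big).
\end{equation}

Fix $\theta$, $e\le r$ and $\theta'\in\Alt_e(\theta)$. Since $|A_e|=M$, there is $j\in A_e\setminus A_e(\theta')$. The two plans agree up to $t_{e-1}$, and $\theta_j'=\theta_j$. In the plan for $\theta'$, job $j$ is therefore neither finished at $t_{e-1}$ nor in service just afterwards. Hence $j\in Q_e(\theta')$ and $e\le r(\theta')$.

Let $s=\lceil t_{e-1}+4\epsilon_1L\rceil$. For large $L$, \eqref{eq:few} applies with this $s$ to both $\theta$ and $\theta'$. Let $\sigma$ be the earlier of $s$ and the first time that $\sum_{k\in Q_e}N_k(\cdot)\ge\sqrt L$, and let $G=\{N_j(\sigma)\ge\epsilon_1L\}$. By \eqref{eq:few} for $\theta'$, we have $\PP_{\theta'}(G)=O(\log L/L)$.

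The plan for $\theta$ completes $j$ by time $t_{e-1}+p_j$. So on $F_\theta\cap U_\theta$,
\[
N_j(s)\ge N_j-(\tau_j-s)\ge(p_j-\epsilon L)-(t_{e-1}+p_j+\epsilon_1L)+s\ge2\epsilon_1L .
\]
With \eqref{eq:few} for $\theta$ and $y=\sqrt L$, this gives $\PP_\theta(G)=1-O(\log L/\sqrt L)$. Lemma~\ref{lem:com} with $y=L/\log L$ now yields
\[
\sum_{k\in Q_e}D_k(\theta_k\|\theta_k')\E_\theta N_k(\sigma)\ge\log L-\log\log L-O(1).
\]

Put $\hat x_{k,d}=\E_\theta[n_{k,d};F_\theta\cap U_\theta]$. For $k\in Q_e$ we always have $N_k(\sigma)\le\sqrt L+M$, and on $U_\theta$ we have $\sigma\le\tau_{k_e}$. Hence $\E_\theta N_k(\sigma)\le\sum_{d\le e}\hat x_{k,d}+o(1)$. For a suitable constant $a$, the vector $\hat x/(\log L-\log\log L-a)$ is therefore feasible for \eqref{eq:LP}. It follows that $\E_\theta[\Gamma_\theta;F_\theta]\ge\Lambda_M(\theta)(\log L-\log\log L-a)$, and \eqref{eq:Gamma} completes the proof.
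\end{IEEEproof}

\begin{lemma}\label{lem:up3}
Under the assumptions of (c), DS satisfies $\E_\theta C\le V(\theta)+\Lambda_M(\theta)\log L+O((\log L)^{2/3})$ for every $\theta$.
\end{lemma}
\begin{IEEEproof}
Take $\epsilon\le\epsilon_1/K$ in the definition of $\mathcal N$, and add the requirement
\begin{itemize}
\item[(iii)] $Y_e(\vartheta,\theta)<\log L$ for all $\vartheta$ and $e\le r(\vartheta)$ with $\theta\in\Alt_e(\vartheta)$.
\end{itemize}
Each $\exp Y_e(\vartheta,\theta)$ is a likelihood ratio over a fixed set of observations and has mean one under $\theta$. So $\PP_\theta(\mathcal N^c)$ is still $O(1/L)$, and $\mathcal N^c$ contributes $O(1)$ by \eqref{eq:bad}. From now on we work on $\mathcal N$, with $L$ large.

As long as all but $O(\log L)$ slots have been good, (i) implies that no normal process is declared, and that each abnormal process is declared within $K\epsilon L+O(\log L)$ of its planned completion time. These declarations thus follow the order planned for $\theta$. They are $\Omega(L)$ slots apart from each other and from time $0$.

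We claim that whenever a stage $e$ begins, all but $O(\log L)$ slots have been good, and for each $d<e$ we have $A_d(\hat\theta)=A_d(\theta)$ and $\hat\theta=\theta$ on this set. This holds for $e=1$. Assume it for stage $e$. The check comes within $O(\log L)$ slots, so no declaration precedes it. There are three cases.
\begin{itemize}
\item The check is passed and $e\le r(\hat\theta)$. By (ii), $\theta$ agrees with $\hat\theta$ outside $Q_e(\hat\theta)$. By (iii), $\theta\notin\Alt_e(\hat\theta)$. Hence $A_e(\theta)=A_e(\hat\theta)$. The rest of the stage is good and ends with the declaration of $k_e(\theta)=k_e(\hat\theta)$. The claim follows for $e+1$.
\item The check is passed and $e=r(\hat\theta)+1$. Then $\hat\theta=\tilde\theta=\theta$.
\item The check fails. Then SS completes its screening in $O(\log L)$ slots and serves the lists for $\tilde\theta=\theta$.
\end{itemize}
In the last two cases all later slots are good until the last abnormal process is declared. There are at most $K+1$ stages, so \eqref{eq:good} holds throughout $\mathcal N$.

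On $\mathcal N$, a switch to SS requires that $\hat\theta\ne\theta$, or that $Y_e(\theta,\theta')<\log L$ for some $e\le r$ and $\theta'\in\Alt_e(\theta)$. The first event has probability $O(\varrho^{m_0})$ by \eqref{eq:bhat}. By the constraints in \eqref{eq:LP}, $Y_e(\theta,\theta')$ has mean at least $\log L+(\log L)^{2/3}$, and its variance is $O(\log L)$. By Chebyshev's inequality, the second event has probability $O((\log L)^{-1/3})$. On the event of a switch, the $O(\log L)$ term in \eqref{eq:good} thus contributes $O((\log L)^{2/3})$ to the expected cost.

If there is no switch, then $\hat\theta=\theta$. An exploratory observation of $k\in Q_e$ in stage $e\le r$ delays by one slot the remainder of a list, which has total weight $\lambda_e$. If $k$ is abnormal, the observation also counts towards $\nu_k$, and so advances processes of total weight $w_k$ by one slot. Stage $r+1$ delays no abnormal process. Therefore
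\begin{align*}
C&\le\sum_{k\in\Ha}w_k\nu_k+\sum_{e\le r}\sum_{k\in Q_e}(\lambda_e-w_k)z_{k,e}+O(m_0)\\
&\le\sum_{k\in\Ha}w_k\nu_k+\Lambda_M(\theta)\log L+O((\log L)^{2/3}).
\end{align*}
Finally, $\sum w_k\E_\theta\nu_k\le V(\theta)+O(1)$ by \eqref{eq:nu}.
\end{IEEEproof}

Lemmas~\ref{lem:low3} and~\ref{lem:up3} prove (c).

\end{document}
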